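\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Pet}{\mathrm{P}}
\newcommand{\et}{\textup{\'et}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Decidable maps and \\ the petit toposes inside a gros topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

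\begin{abstract}
Let $X$ be an object in a Grothendieck topos $\calE$. We single out a class of decidable maps over $X$ by a first-order sentence of the internal logic, and show that they generate a locally decidable topos $\Pet(X)$. No site, ring or class of maps is given in advance. Yet in the standard `gros' toposes $\Pet(X)$ is the standard `petit' topos. Examples include the small \'etale topos of a variety over a perfect field (starting from the \'etale, fppf or h-topology), the small Zariski topos over an algebraically closed field, and the sheaves on a Fr\'echet manifold, on an analytic space or on a real spectrum. This gives, for these geometries, the site-invariant description that Lawvere asked for in 1991. Under a form of the Nullstellensatz, ${\calE/X \rightarrow \Pet(X)}$ factors through every local geometric morphism with domain $\calE/X$.
\end{abstract}

\section{Introduction}

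Since \cite[IV.4.10]{SGA4} a space $X$ has had two toposes: a `gros' one, built from all the spaces over $X$, and a `petit' one, built from those that are \'etale over $X$. Lawvere argued in \cite{Lawvere86, Lawvere89} that they belong to qualitatively different classes. Among the properties he took as typical of the petit class is {\em local decidability}: every object is a quotient of a decidable one, that is, of one with complemented diagonal. He also proposed that the gros topos should come first. In Section~I of \cite{Lawvere91} he asks for the topos of `pseudo-classical sheaves' on an object $X$ in a topos of spaces $\calE$, and reports that he has not found a site-invariant description of it. See the introduction of \cite{MenniEtendue} for a recent account of the problem.

Recall that a geometric morphism ${q : \calF \rightarrow \calQ}$ is {\em connected} if $q^*$ is fully faithful. In that case we identify $\calQ$ with a full replete subcategory of $\calF$. If moreover $q_*$ has a right adjoint then $q$ is {\em local}. In Lawvere's terms, $q_*$ is then a Unity and Identity of Adjoint Opposites (UIAO) whose left inclusion preserves finite limits. The classical gros toposes are local over the corresponding petit ones.

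For ${X = 1}$ there is a satisfactory answer. Building on McLarty \cite{McLarty87}, Menni proved in \cite{Menni18} that if ${p : \calE \rightarrow \calS}$ is stably pre-cohesive and $\calS$ is Boolean, then $\calS$ is the subcategory $\Dec(\calE)$ of decidable objects, and its adjoint opposite is the subcategory of $\neg\neg$-sheaves. Stability was shown to be automatic in \cite{Menni24}. So the petit topos of the point is defined by the logic of $\calE$.

For general $X$ the existing answers are of two kinds. Those of the first kind equip $\calE$ with extra structure, such as a class of \'etale maps \cite{JoyalMoerdijk}, a calibration \cite{Johnstone12}, a fracture structure \cite{Lurie, NeugebauerZhu} or a structure ring \cite{Blechschmidt}. Those of the second kind are intrinsic. They include the quotients of decidable objects \cite{Johnstone83, Lawvere89}, the maps with discrete fibers \cite{Lawvere86, Menni22} and the non-singular maps \cite{Menni25}. These three contain every subobject of $X$, for instance the inclusion of a point in the line, so they are not the classical petit toposes. The \'etendue of \cite{MenniEtendue} is also intrinsic; it is constructed there for certain presheaf toposes, mainly of combinatorial spaces.

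Our starting point is an idea of Penon \cite{Penon}. A subobject $U$ of $X$ is {\em Penon open} if
\[ (\forall y : U)(\forall x : X)\,(x \neq y \ \vee\ x \in U) \]
holds, where ${x \neq y}$ abbreviates ${\neg(x = y)}$. It is known that this recovers the open subsets of the basic spaces in the Zariski topos and in models of Synthetic Differential Geometry \cite{Penon, DubucPenon, Bruno}. But the \'etale topos is not generated by subobjects of $X$. The purpose of this paper is to extend Penon's condition from monomorphisms to arbitrary maps, and to show that the extension produces the petit toposes.

\begin{definition}\label{DefMain}
A map ${f : Y \rightarrow X}$ in a topos is {\em decidable} if the diagonal ${Y \rightarrow Y \times_X Y}$ is complemented. It {\em has transport} if
\[ (\forall y : Y)(\forall x : X)\,\Big( x \neq f y \ \vee\ (\exists y' : Y)\big(f y' = x \wedge (x = f y \Rightarrow y' = y)\big) \Big) \]
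holds. It is {\em intrinsically \'etale} if it is decidable and has transport. If $\calE$ is a Grothendieck topos, $\Pet(X)$ is the least full replete subcategory of $\calE/X$ that contains the intrinsically \'etale maps and is closed under finite limits and small colimits.
\end{definition}

In a Boolean topos every map has transport. In a topos of spaces one cannot decide whether ${x = fy}$ when $x$ is near $fy$, and the sentence says that $y$ can then be moved along with $x$.

\begin{theorem}\label{ThmMain}
Let $X$ be an object in a Grothendieck topos $\calE$.
\begin{enumerate}
\item $\Pet(X)$ is a locally decidable Grothendieck topos, and its inclusion is the inverse image of a connected morphism ${\calE/X \rightarrow \Pet(X)}$. The construction is functorial in $X$ and in $\calE$. If $\Dec(\calE)$ is coreflective in $\calE$ then ${\Pet(1) = \Dec(\calE)}$.
\item In each case of the table below, $\Pet(X)$ is the indicated topos with its usual embedding in $\calE/X$. The intrinsically \'etale maps over $X$ are exactly its decidable objects.
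\item If $\calE$ is Jacobson (Section~\ref{SecLeast}) then ${\Pet(X) \subseteq \calQ}$ for every local morphism ${\calE/X \rightarrow \calQ}$. In cases (a), (b) and (c), ${\calE/X \rightarrow \Pet(X)}$ is itself local, and $\Pet(X)$ is the least such $\calQ$.
\end{enumerate}
\end{theorem}

Here a {\em variety} is a separated scheme of finite type over a field $k$. Except in (e), $X$ is an object of the site.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{9.4cm} l}
 & Site for $\calE$ & $\Pet(X)$ \\ \hline
(a) & Varieties, $k$ perfect, \'etale topology & $X_{\et}$ \\
(b) & Varieties, $k$ algebraically closed, Zariski topology & $X_{\mathrm{Zar}}$ \\
(c) & Topological spaces, smooth manifolds, complex analytic spaces or Dubuc's site, with open covers; $X$ Hausdorff & $\Sh(X)$ \\
(d) & Varieties, $k$ perfect, fppf topology or h-topology & $X_{\et}$ \\
(e) & Smooth manifolds; $X$ a Hausdorff Fr\'echet manifold & $\Sh(X)$ \\
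(f) & Compact metrizable spaces, finite surjective families & $\Sh(X)$ \\
(g) & Semialgebraic sets over a real closed field, finite open covers; $\widetilde{X}$ is the real spectrum of $X$ & $\Sh(\widetilde{X})$
\end{tabular}
\end{center}

The first item is proved in Section~\ref{SecTopos}, the second in Sections~\ref{SecOpen} and~\ref{SecEtale}, and the third in Section~\ref{SecLeast}.

\begin{remark}
The construction does not just read the given topology back. In (d) and (f) the covers of the site are not \'etale. In (e) the object $X$ need not be in the site; it may be the space of smooth maps between two compact manifolds. Two limitations are discussed in Remarks~\ref{RemCombinatorial} and~\ref{RemArithmetic}.
\end{remark}

We will use the standard fact that a functor between Grothendieck toposes is an inverse image if it preserves finite limits and epimorphic families. The next lemma is the usual comparison between gros and petit sites.

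\begin{lemma}\label{LemLocal}
Let $\calA$ be an essentially small full subcategory of a Grothendieck topos $\calF$, closed under finite limits, with the topology of families that are epimorphic in $\calF$. If every epimorphic family with codomain in $\calA$ is refined by one in $\calA$, then the induced ${q : \calF \rightarrow \Sh(\calA)}$ is local.
\end{lemma}
\begin{proof}
The functor $q_*$ sends $Z$ to the restriction of ${\calF(-,Z)}$. The hypothesis implies that it preserves epimorphic families, so it is an inverse image. The unit ${1 \rightarrow q_* q^*}$ is invertible at representables, and hence everywhere, because $q_* q^*$ preserves colimits.
\end{proof}

The first half of the following is also well known.

\begin{lemma}\label{LemClosure}
Let $\calG$ be a small set of objects in a Grothendieck topos $\calF$, and let $\calL$ be its closure under finite limits and small colimits. Then $\calL$ is a Grothendieck topos and ${\calL \rightarrow \calF}$ is an inverse image. If the objects in $\calG$ are decidable then $\calL$ is locally decidable.
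\end{lemma}
\begin{proof}
Apply \cite[2.19]{AdamekRosicky} to the functor that sends a cospan to its pullback. We obtain a regular cardinal $\lambda$ such that $\calF$ is locally $\lambda$-presentable, and the $\lambda$-presentable objects contain $\calG$ and are closed under finite limits. Let $\calL_0$ be the closure of $\calG$ under finite limits and $\lambda$-small colimits. It consists of $\lambda$-presentable objects, so ${\mathrm{Ind}_\lambda(\calL_0) \rightarrow \calF}$ is fully faithful and cocontinuous, with locally presentable domain. Every cospan in $\mathrm{Ind}_\lambda(\calL_0)$ is a $\lambda$-filtered colimit of cospans in $\calL_0$, and filtered colimits commute with pullbacks in $\calF$. So the image is closed under finite limits, and it equals $\calL$. Hence $\calL$ is coreflective, and it is the category of coalgebras for a lex comonad. So it is a locally presentable topos.

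A complemented subobject of an object in $\calL$ is a pullback of ${1 \rightarrow 1 + 1}$, so it is in $\calL$. Therefore decidability means the same in $\calL$ and in $\calF$. Decidable objects are closed under finite products, subobjects and small coproducts. So, in $\calL$, their quotients are closed under finite limits and small colimits. If they include $\calG$, they exhaust $\calL$.
\end{proof}

\section{Maps with transport}

Fix a map ${f : Y \rightarrow X}$. Given ${y : T \rightarrow Y}$ and ${x : T \rightarrow X}$, let ${[x = fy]}$ be the equalizer of $x$ and $fy$. A {\em transport of $y$ to $x$} is a map ${y' : T \rightarrow Y}$ such that ${f y' = x}$ and $y'$ agrees with $y$ on ${[x = fy]}$. By Kripke--Joyal semantics, $f$ has transport if and only if every pair $(y,x)$ satisfies the following.
\begin{itemize}
\item[$(\ast)$] There is an epimorphic family ${(T_i \rightarrow T)}$ such that, after restriction to each $T_i$, either ${[x = fy]}$ is initial or there is a transport of $y$ to $x$.
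\end{itemize}
It is enough to check $(\ast)$ for the projections of ${Y \times X}$, or for the pairs with $T$ in a given site. In the latter case the family may be taken to be a covering sieve.

\begin{lemma}\label{LemBasic} In any topos the following hold.
\begin{enumerate}
\item A map ${Y \rightarrow 1}$ is intrinsically \'etale if and only if $Y$ is decidable.
\item A monomorphism is intrinsically \'etale if and only if it is Penon open. Complemented monomorphisms are so.
\item Intrinsically \'etale maps are closed under pullback and composition.
\item Every map over $X$ between intrinsically \'etale maps is intrinsically \'etale.
\item Inverse image functors preserve intrinsically \'etale maps.
\end{enumerate}
\end{lemma}
\begin{proof}
If ${X = 1}$ then $y$ is its own transport. If $f$ is monic then it is decidable, and the clause ${x = fy \Rightarrow y' = y}$ follows from ${fy' = x}$. If $U$ is complemented and ${y \in U}$, then ${x \in U}$ or ${x \notin U}$, and the second case implies ${x \neq y}$. This proves the first two items.

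Decidable maps are closed under pullback and composition. For transport we argue internally. Let ${u : A \rightarrow X}$, let ${(a,y) \in A \times_X Y}$ and ${b \in A}$. If ${ub \neq fy}$ then ${b \neq a}$. If $y'$ is a transport of $y$ to $ub$, then $(b,y')$ is a transport of $(a,y)$ to $b$. So transport is stable under pullback.

Assume that $f$ and ${g : Z \rightarrow Y}$ have transport, and let ${z \in Z}$ and ${x \in X}$. Either ${x \neq fgz}$, or there is a transport $y'$ of $gz$ to $x$. In the second case, either ${y' \neq gz}$, which implies ${x \neq fgz}$, or there is a transport of $z$ to $y'$, which is also a transport of $z$ to $x$.

A map ${Y \rightarrow Z}$ over $X$ factors as ${Y \rightarrow Y \times_X Z \rightarrow Z}$. The first factor is a pullback of the diagonal of ${Z \rightarrow X}$, and the second is a pullback of ${Y \rightarrow X}$. This gives the fourth item. Finally, decidability and condition $(\ast)$ for the projections of ${Y \times X}$ involve only finite limits, finite coproducts and epimorphic families.
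\end{proof}

\begin{lemma}\label{LemDomain}
Let ${f : Y \rightarrow X}$ be decidable and let ${(h_i : Y_i \rightarrow Y)}$ be an epimorphic family. If every $f h_i$ has transport then $f$ is intrinsically \'etale.
\end{lemma}
\begin{proof}
Locally, an element of $Y$ has the form $h_i z$. If $z'$ is a transport of $z$ to $x$ then $h_i z'$ is a transport of $h_i z$ to $x$.
\end{proof}

Decidability will mostly be used as follows: two maps ${T \rightarrow Y}$ with the same composite to $X$ agree on a complemented subobject of $T$. We call it their {\em agreement locus}.

\section{The petit topos of an object}\label{SecTopos}

From now on $\calE$ is a Grothendieck topos. We first bound the size of the generators by a L\"owenheim--Skolem argument.

\begin{lemma}\label{LemSmall}
For each $X$ there is a small set $\calG$ of intrinsically \'etale maps over $X$ such that every intrinsically \'etale map over $X$ is a directed union of subobjects isomorphic to members of $\calG$.
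\end{lemma}
\begin{proof}
Fix a small site for $\calE$ and an infinite cardinal $\kappa$ that bounds the number of its arrows and the number of sections of $X$. Let $\calG$ represent the isomorphism classes of intrinsically \'etale maps over $X$ whose domain is generated by at most $\kappa$ sections.

Let ${f : Y \rightarrow X}$ be intrinsically \'etale and let $M$ be a set of at most $\kappa$ sections of $Y$. Consider the pairs ${(y,x) \in Y(T) \times X(T)}$ with $y$ a restriction of a member of $M$. For each of them choose a covering sieve as in $(\ast)$, and a transport on each member of the sieve that admits one. Let $M^+$ consist of $M$ and the chosen transports. It has at most $\kappa$ elements. Let $Z$ be the subsheaf generated by ${M \cup M^+ \cup M^{++} \cup \cdots}$. Every section of $Z$ is locally a restriction of one of these generators, so ${Z \rightarrow X}$ has transport. It is decidable because $f$ is. So every set of at most $\kappa$ sections lies in a subobject isomorphic to a member of $\calG$, and the result follows.
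\end{proof}

\begin{proposition}\label{PropTopos}
The category $\Pet(X)$ is a locally decidable Grothendieck topos, and ${\Pet(X) \rightarrow \calE/X}$ is an inverse image. Every map ${X' \rightarrow X}$ induces a geometric morphism ${\Pet(X') \rightarrow \Pet(X)}$, and every morphism ${g : \calE' \rightarrow \calE}$ of Grothendieck toposes induces one ${\Pet(g^* X) \rightarrow \Pet(X)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LemSmall}, $\Pet(X)$ is the closure of a small set of decidable objects of $\calE/X$, so Lemma~\ref{LemClosure} applies. The functors ${\calE/X \rightarrow \calE/X'}$ and ${\calE/X \rightarrow \calE'/g^*X}$ preserve finite limits and colimits. They preserve intrinsically \'etale maps by Lemma~\ref{LemBasic}. So they restrict as required.
\end{proof}

\begin{corollary}\label{CorPoint}
The objects of $\Pet(1)$ are the quotients of decidable objects. If $\Dec(\calE)$ is coreflective then ${\Pet(1) = \Dec(\calE)}$.
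\end{corollary}
\begin{proof}
The topos $\Pet(1)$ is locally decidable and contains $\Dec(\calE)$. It contains every quotient of a decidable object, because the kernel pair is decidable too. A coreflective subcategory is closed under colimits.
\end{proof}

So $\Pet(1)$ is the reflection of \cite{Johnstone83}, and under the hypotheses of \cite{Menni18} it is the base topos. We compute the other examples with the next result.

\begin{lemma}\label{LemRecognition}
Let ${\calE/X \rightarrow \calQ}$ be a connected morphism of Grothendieck toposes.
\begin{enumerate}
\item If $\calQ$ has a generating family of intrinsically \'etale maps, then ${\calQ \subseteq \Pet(X)}$ and every decidable object of $\calQ$ is intrinsically \'etale.
\item If every intrinsically \'etale map over $X$ is covered by objects of $\calQ$, then ${\Pet(X) \subseteq \calQ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every object of $\calQ$ is a colimit of generators. Together with Lemma~\ref{LemDomain} this gives the first item. For the second, let ${Y \rightarrow X}$ be intrinsically \'etale and take an epimorphism ${A \rightarrow Y}$ over $X$ with $A$ in $\calQ$. The kernel pair ${A \times_Y A}$ is complemented in ${A \times_X A}$, so it is in $\calQ$. Hence $Y$ is in $\calQ$. Finally, $\calQ$ is closed under finite limits and colimits.
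\end{proof}

\section{Sheaves on a space}\label{SecOpen}

To treat several examples at once, let a {\em site of spaces} be an essentially small category $\calC$ with terminal object, together with a topology on each set of points ${|T| = \calC(1,T)}$, such that the following hold.
\begin{enumerate}
\item Every map is continuous on points.
\item For each open ${U \subseteq |T|}$, the sieve of maps that send all points into $U$ is represented by an object whose space of points is the subspace $U$.
\item Representables are sheaves for the topology of open covers.
\end{enumerate}
Call $X$ in $\calC$ {\em separated} if, for any two maps ${T \rightarrow X}$, the set of points where they differ is open in $|T|$.

Second countable topological spaces, smooth manifolds and complex analytic spaces form sites of spaces. So does Dubuc's site, the opposite of the category of finitely generated germ-determined $C^\infty$-rings. In all of them Hausdorff objects are separated. Varieties over an algebraically closed field also form a site of spaces, with every $X$ separated and ${\Sh(|X|) = X_{\mathrm{Zar}}}$.

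Let $\calE$ be the topos of sheaves on a site of spaces. Complemented subobjects of a representable $T$ correspond to clopen subsets of $|T|$. Lemma~\ref{LemLocal}, applied to the open subobjects of $X$, gives a local morphism ${\calE/X \rightarrow \Sh(|X|)}$.

\begin{proposition}\label{PropSpaces}
For every $X$ in a site of spaces, ${\Pet(X) \subseteq \Sh(|X|)}$. If $X$ is separated then its open subobjects are intrinsically \'etale and ${\Pet(X) = \Sh(|X|)}$.
\end{proposition}
\begin{proof}
We check the conditions of Lemma~\ref{LemRecognition}. The first is Penon's observation. Let $X$ be separated, let $U$ be open in $X$, and take ${y : T \rightarrow U}$ and ${x : T \rightarrow X}$. Then $T$ is covered by ${x^{-1}U}$ and the open set where $x$ and $y$ differ. On the latter their equalizer is initial, because an object without points is covered by the empty family. So $U$ is Penon open.

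Now let $X$ be arbitrary, let ${f : Y \rightarrow X}$ be intrinsically \'etale and let ${y : 1 \rightarrow Y}$. Apply $(\ast)$ to the constant map ${X \rightarrow Y}$ with value $y$ and the identity of $X$. We get an open cover of $X$. On a member $U$ containing $fy$ the equalizer has a point. So there is a section ${s : U \rightarrow Y}$ of $f$ with ${s(fy) = y}$.

It remains to deduce that local sections cover $Y$. Let ${g : T \rightarrow Y}$ with $T$ in the site, and let $t$ be a point of $T$. Take a section ${s : U \rightarrow Y}$ through $gt$. On the open ${(fg)^{-1}U}$, the agreement locus of $g$ and $sfg$ is clopen and contains $t$. So $g$ factors through $s$ on a neighbourhood of $t$, and these neighbourhoods cover $T$.
\end{proof}

\begin{remark}\label{RemCombinatorial}
Adjoin an empty object to the simplex category and give each set of vertices the indiscrete topology. Proposition~\ref{PropSpaces} shows that an intrinsically \'etale map of simplicial sets is constant over each simplex, so it is a covering. Hence our construction does not recover the combinatorial \'etendues of \cite{Lawvere86, MenniEtendue}.
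\end{remark}

Next let $\calE$ be the topos of sheaves on finite-dimensional smooth manifolds. A Hausdorff manifold $X$ modelled on Fr\'echet spaces determines the sheaf of smooth maps into $X$. A subset of $X$ is open if and only if its preimage under every smooth curve is open \cite[4.11]{KrieglMichor}.

To a local homeomorphism ${A \rightarrow X}$ assign the object of $\calE/X$ whose sections over a smooth ${T \rightarrow X}$ are the continuous lifts ${T \rightarrow A}$. This functor ${\Sh(X) \rightarrow \calE/X}$ preserves finite limits and epimorphic families. It is fully faithful, because lifts are determined on points and $A$ has the final topology with respect to them.

\begin{proposition}\label{PropFrechet}
If $X$ is a Hausdorff Fr\'echet manifold then ${\Pet(X) = \Sh(X)}$.
\end{proposition}
\begin{proof}
The first and last paragraphs in the proof of Proposition~\ref{PropSpaces} apply without change. So we need only find a local section of an intrinsically \'etale ${f : Y \rightarrow X}$ through a given point $y$. Using a chart, identify a neighbourhood of $fy$ with a convex open set $O$ in a Fr\'echet space, with ${fy = 0}$.

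For each smooth ${c : T \rightarrow O}$ with $T$ in the site, the pullback of $f$ is a decidable object of $\Sh(T)$, by Lemma~\ref{LemBasic} and Proposition~\ref{PropSpaces}. That is, it is a local homeomorphism ${Y_c \rightarrow T}$ with $Y_c$ Hausdorff. Its formation commutes with pullback, and its fiber over $z$ is the set of points of $Y$ over $c(z)$.

Let $U$ be the set of ${v \in O}$ such that, for the curve ${c(t) = tv}$, the map $Y_c$ has a continuous section over $[0,1]$ with value $y$ at $0$. Such a section is unique. Let $s(v)$ be its value at $1$. Clearly ${0 \in U}$ and ${s(0) = y}$.

Let ${c : T \rightarrow O}$ be smooth, and define ${H(t,z) = t\,c(z)}$ on an open neighbourhood of ${[0,1] \times T}$. Then $y$ determines a continuous section of $Y_H$ over ${\{0\} \times T}$. If ${c(z) \in U}$, we also have a section over ${[0,1] \times \{z\}}$. Cover it by finitely many local sections over rectangles, as in the homotopy lifting lemma. We obtain a neighbourhood $N$ of $z$ and a section over ${[0,1] \times N}$ with value $y$ on ${\{0\} \times N}$. So ${c^{-1}U}$ is open, and $sc$ is a continuous section of $Y_c$ over it.

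It follows that $U$ is open. The sections $sc$ are natural in $c$ because they are determined on points. So they define the required map ${U \rightarrow Y}$.
\end{proof}

Now let $\calE$ be the topos of sheaves on compact metrizable spaces, with finite jointly surjective families as covers. This is the topos of light condensed sets of Clausen and Scholze. Every open cover is refined by a finite closed one. So, for $X$ in the site, continuous lifts again define a fully faithful inverse image ${\Sh(X) \rightarrow \calE/X}$.

\begin{proposition}\label{PropCondensed}
In light condensed sets, ${\Pet(X) = \Sh(X)}$ for every compact metrizable $X$.
\end{proposition}
\begin{proof}
The first and last paragraphs in the proof of Proposition~\ref{PropSpaces} apply after refining open covers by finite closed ones. Let ${f : Y \rightarrow X}$ be intrinsically \'etale, let $y$ be a point of $Y$, and put ${x = fy}$. Condition $(\ast)$, for the constant map $y$ and the identity of $X$, gives a finite cover of $X$. Let $S$ be the sum of the members whose image contains $x$. The image of $S$ is a neighbourhood of $x$, and there is a map ${s : S \rightarrow Y}$ over $X$ that is constantly $y$ on the fiber $S_x$.

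The agreement locus of the two induced maps ${S \times_X S \rightarrow Y}$ is clopen and contains the fiber over $x$. So the image of its complement is closed in $X$ and misses $x$. Hence $s$ descends to a section through $y$ on a compact neighbourhood of $x$, which we restrict to the interior.
\end{proof}

Finally, let $R$ be a real closed field. Consider semialgebraic sets over $R$ and continuous semialgebraic maps, with finite semialgebraic open covers. Complemented subobjects of representables are semialgebraic clopen subsets. Lemma~\ref{LemLocal}, applied to the semialgebraic opens of $X$, gives a local morphism ${\calE/X \rightarrow \Sh(\widetilde{X})}$; see \cite[Chapter~7]{BCR}. Here neighbourhoods of all the points need not form a cover, so we use transport with a parameter.

\begin{proposition}\label{PropReal}
For every semialgebraic ${X \subseteq R^n}$, ${\Pet(X) = \Sh(\widetilde{X})}$.
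\end{proposition}
\begin{proof}
All sets and functions below are semialgebraic. Opens of $X$ are Penon open as before. Let ${f : Y \rightarrow X}$ be intrinsically \'etale and let ${g : T \rightarrow Y}$ with $T$ in the site. Apply $(\ast)$ to ${g \times 1 : T \times X \rightarrow Y \times X}$. The graph of $fg$ is then covered by finitely many opens ${W \subseteq T \times X}$, each with a map ${s : W \rightarrow Y}$ over $X$ that agrees with $g$ on the graph. So $g$ factors locally through these maps. It is therefore enough to cover each $W$ by finitely many opens on which $s$ factors through a local section of $f$.

We use cell decomposition \cite[Chapter~3]{vdDries}. Partition $T$ into finitely many pieces $D$, and identify each with some $R^d$ by a homeomorphism. Partition each ${W \cap (D \times X)}$ into finitely many cells $B$, taking the coordinates of $R^n$ first. Each $B$ projects onto a locally closed subset $A$ of $R^n$ contained in $X$. The fibers of the projection are semialgebraically connected, and it has a continuous section ${x \mapsto (\sigma x, x)}$.

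By the semialgebraic Tietze theorem \cite[2.6.9]{BCR}, ${\sigma : A \rightarrow R^d}$ extends continuously to an open neighbourhood of $A$. The points $x$ of $X$ in that neighbourhood with ${(\sigma x, x) \in W}$ form an open subset $U_B$ of $X$ containing $A$. On it we have the section ${s_B(x) = s(\sigma x, x)}$ of $f$.

Let ${W_B \subseteq W \cap (T \times U_B)}$ be the agreement locus of $s$ and ${(t,x) \mapsto s_B(x)}$. It is clopen in ${W \cap (T \times U_B)}$, and hence open in $W$. It meets every fiber of ${B \rightarrow A}$, so it contains $B$. The finitely many $W_B$ therefore cover $W$, and Lemma~\ref{LemRecognition} applies.
\end{proof}

\section{The \'etale topos of a variety}\label{SecEtale}

Let $k$ be a perfect field and let $\tau$ be the \'etale, fppf or h-topology on varieties over $k$. Let $\calE$ be the resulting topos. We use the same letter for a variety and for its associated sheaf. The passage from one to the other preserves finite limits, and only the empty variety becomes initial. The slice $\calE/X$ is generated by the varieties over $X$.

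For the \'etale topology, Lemma~\ref{LemLocal} gives a local morphism ${\calE/X \rightarrow X_{\et}}$. The sheaves coming from $X_{\et}$ satisfy descent for universally submersive morphisms \cite[VIII.9.1]{SGA4}, so they are sheaves for all three topologies. Hence in all three cases there is a connected morphism ${\calE/X \rightarrow X_{\et}}$. In particular, the complemented subobjects of a variety are its clopen subschemes.

\begin{lemma}\label{LemEtaleIsIntrinsic}
Every \'etale morphism ${f : Y \rightarrow X}$ of varieties is intrinsically \'etale.
\end{lemma}
\begin{proof}
Since $f$ is separated and unramified, ${Y \times_X Y}$ is the sum of the diagonal and a subscheme $C$. So $f$ is decidable. Since $X$ is separated, $C$ is closed in ${Y \times Y}$ and the graph of $f$ is closed in ${Y \times X}$. Let $W$ and $N$ be their respective open complements. The maps ${1 \times f : W \rightarrow Y \times X}$ and ${N \rightarrow Y \times X}$ form an \'etale cover.

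This cover satisfies $(\ast)$ for the two projections. On $N$ the equalizer is empty. On $W$ it is the diagonal, so the second projection ${W \rightarrow Y}$ is a transport.
\end{proof}

For the converse, fix an intrinsically \'etale ${f : Y \rightarrow X}$, with $X$ a variety and $Y$ any object of $\calE$. Let $K$ be the spectrum of a finite extension of $k$, equipped with a morphism to $X$, and let ${y : K \rightarrow Y}$ be a map over $X$.

Put ${X' = K \times X}$. It is \'etale over $X$ because $k$ is perfect. The graph of ${K \rightarrow X}$ is a closed point ${x : K \rightarrow X'}$. Call a variety $S$ over $X'$ {\em good} if there is a map ${s : S \rightarrow Y}$ over $X$ whose restriction to the fiber $S_x$ is the composite ${S_x \rightarrow K \rightarrow Y}$. Any variety over a good one is good. Condition $(\ast)$ for ${y \times 1 : X' \rightarrow Y \times X}$ says the following.
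\begin{itemize}
\item[$(\ast\ast)$] There is a $\tau$-covering sieve on $X'$ whose members with non-empty fiber over $x$ are good.
\end{itemize}
By a {\em neighbourhood} of $x$ we mean a variety $U$, \'etale over $X'$, with $U_x$ non-empty.

\begin{lemma}\label{LemDescent}
Let $U$ be a neighbourhood of $x$ and let ${S \rightarrow U}$ be a proper $\tau$-cover. If $S$ is good then $x$ has a good neighbourhood.
\end{lemma}
\begin{proof}
The agreement locus of the two maps ${S \times_U S \rightarrow Y}$ is clopen and contains the fiber over $x$. The image of its complement is closed in $U$ and misses $U_x$. After removing that image, $s$ descends along the epimorphism ${S \rightarrow U}$. The resulting map makes $U$ good, because ${S_x \rightarrow U_x}$ is also an epimorphism.
\end{proof}

\begin{lemma}\label{LemGood}
The point $x$ has a good neighbourhood.
\end{lemma}
\begin{proof}
For the \'etale topology this is immediate from $(\ast\ast)$.

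For the fppf topology, $(\ast\ast)$ gives a good $S$, flat over $X'$, with $S_x$ non-empty. Flat covers are refined by quasi-finite flat ones \cite[17.16.2]{EGA}, so we may assume that $S$ is quasi-finite over $X'$. By \cite[18.12.1]{EGA} there are a neighbourhood $U$ and an open subscheme of ${S \times_{X'} U}$ that is finite over $U$ and meets the fiber over $x$. This subscheme is good, and it is flat over $U$. Replace $U$ by its open image and apply Lemma~\ref{LemDescent}.

For the h-topology, the sieve in $(\ast\ast)$ contains the members of a finite open cover $(S_i)$ of a variety $S$ that is proper and surjective over $X'$; apply \cite[3.1.9]{Voevodsky} to the reduction of $X'$. Passing to the normalization, we may assume that $S$ is normal.

Over a Noetherian henselian local ring, the connected components of a proper scheme correspond to those of its closed fiber \cite[18.5.19]{EGA}. So there is a neighbourhood $U$, with a single point over $x$, such that each connected component of ${S \times_{X'} U}$ has connected or empty fiber over $x$. Replace $S$ and the $S_i$ by their pullbacks to $U$. Then $S$ is still normal, so its connected components are irreducible. We may assume that each $S_i$ lies in one component.

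Discard the $S_i$ that miss $S_x$. The rest are good, say by maps $s_i$, and they cover $S_x$. By properness they cover $S$ after shrinking $U$. We claim that the $s_i$ are compatible.

Fix a component of $S$ and consider the $S_i$ inside it. Each ${S_i \cap S_j}$ is irreducible, so the agreement locus of $s_i$ and $s_j$ is either empty or everything. Write ${i \sim j}$ in the second case. This relation is transitive because triple intersections are non-empty. It holds whenever ${S_i \cap S_j}$ meets $S_x$. The fiber of the component is connected, so there is only one equivalence class, which proves the claim. The $s_i$ therefore glue, $S$ is good, and Lemma~\ref{LemDescent} applies.
\end{proof}

\begin{proposition}\label{PropEtale}
For each of the three topologies and every variety $X$, ${\Pet(X) = X_{\et}}$.
\end{proposition}
\begin{proof}
The first condition of Lemma~\ref{LemRecognition} holds by Lemma~\ref{LemEtaleIsIntrinsic}. For the second, let ${Y \rightarrow X}$ be intrinsically \'etale, let $T$ be a variety over $X$ and let ${g : T \rightarrow Y}$ be a map over $X$. Given a closed point ${t : K \rightarrow T}$, apply Lemma~\ref{LemGood} to ${y = gt}$. We get a variety $U$, \'etale over $X$, and a map ${s : U \rightarrow Y}$.

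The pullback ${T \times_Y U}$ is a clopen subscheme of ${T \times_X U}$, so it is \'etale over $T$. The maps ${U_x \rightarrow K \rightarrow T}$ and ${U_x \rightarrow U}$ induce a map from the non-empty $U_x$ into it, so its image in $T$ contains $t$. An open subset of $T$ containing every closed point is the whole of $T$. So, as $t$ varies, we obtain an \'etale cover of $T$ on whose members $g$ factors through objects of $X_{\et}$.
\end{proof}

In every case of the table we have verified both conditions of Lemma~\ref{LemRecognition}. So the intrinsically \'etale maps are exactly the decidable objects of the petit topos, and the second item of Theorem~\ref{ThmMain} is proved.

\section{The Nullstellensatz and the least Unity and Identity}\label{SecLeast}

We first record a site-invariant condition for $\Pet(X)$ to be the base of a UIAO.

\begin{proposition}\label{PropLocal}
Assume that, for every intrinsically \'etale ${Y \rightarrow X}$, every epimorphic family with codomain $Y$ is refined by an epimorphic family of intrinsically \'etale maps. Then ${\calE/X \rightarrow \Pet(X)}$ is local.
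\end{proposition}
\begin{proof}
Let $\calA$ be the closure under finite limits of the set $\calG$ in Lemma~\ref{LemSmall}. Its objects are intrinsically \'etale by Lemma~\ref{LemBasic}, and they cover every intrinsically \'etale map over $X$. So $\calA$ satisfies the hypothesis of Lemma~\ref{LemLocal}, and ${\Sh(\calA) = \Pet(X)}$ by Lemma~\ref{LemRecognition}.
\end{proof}

The rest of the section compares $\Pet(X)$ with arbitrary local morphisms. Call an object $D$ {\em locally finite constant} if ${D \times A \cong n \times A}$ over $A$, for some natural number $n$ and some well-supported $A$.

\begin{lemma}\label{LemComonad}
Let ${q : \calF \rightarrow \calQ}$ be local, let ${e = q^* q_*}$ and let $\varepsilon$ be the counit.
\begin{enumerate}
\item If $Y$ is decidable then ${\varepsilon_Y : eY \rightarrow Y}$ is monic.
\item If $D$ is locally finite constant and ${V + N \rightarrow D}$ is epic, then so is the composite ${eV + N \rightarrow V + N \rightarrow D}$.
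\end{enumerate}
\end{lemma}
\begin{proof}
The functor $e$ preserves finite limits and colimits. If ${Y \times Y}$ is the sum of the diagonal and $C$, then ${eY \times eY}$ is the sum of the diagonal and $eC$. The map ${\varepsilon_Y \times \varepsilon_Y}$ sends $eC$ into $C$, so the kernel pair of $\varepsilon_Y$ is the diagonal.

Let ${\varphi : D \times A \rightarrow n \times A}$ be an isomorphism over $A$. Applying $e$ gives ${eD \times eA \cong n \times eA}$, and pulling back along $\varepsilon_A$ gives ${D \times eA \cong n \times eA}$. By naturality these isomorphisms commute with ${\varepsilon_D \times 1_{eA}}$. Since $eA$ is well-supported, $\varepsilon_D$ is invertible. So ${eV + eN \rightarrow eD \rightarrow D}$ is epic, and it factors through the map in the statement.
\end{proof}

Say that a subobject $U$ of $Y$ {\em surrounds} a map ${d : D \rightarrow Y}$ if
\[ (\forall i : D)(\forall y : Y)\,(y \neq d i \ \vee\ y \in U) \]
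holds. Call $\calE$ {\em Jacobson} if, for every $Y$, no proper subobject of $Y$ surrounds all the maps into $Y$ with locally finite constant domain. This is a Nullstellensatz for neighbourhoods: a space is covered by any part that contains a neighbourhood of each point.

\begin{lemma}\label{LemJacobson}
The topos of sheaves on a site of spaces is Jacobson. So is the gros \'etale topos of a perfect field.
\end{lemma}
\begin{proof}
Let ${U \subseteq Y}$ surround all the maps in question, and let ${g : T \rightarrow Y}$ with $T$ in the site. Let ${t : K \rightarrow T}$ be a point in the first case, so that ${K = 1}$, and a closed point in the second. In both cases $K$ is locally finite constant. Since $U$ surrounds $gt$, the subobject $g^{-1}U$ surrounds $t$. So ${K \times T}$ has an open, respectively \'etale, cover whose members either miss the graph of $t$ or map into $g^{-1}U$. A member that meets the graph is open, respectively \'etale, over $T$, and has $t$ in its image. As $t$ varies these members cover $T$, so ${g^{-1}U = T}$.
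\end{proof}

\begin{proposition}\label{PropLeast}
If $\calE$ is Jacobson and ${q : \calE/X \rightarrow \calQ}$ is local then ${\Pet(X) \subseteq \calQ}$.
\end{proposition}
\begin{proof}
Let ${f : Y \rightarrow X}$ be intrinsically \'etale. By Lemma~\ref{LemComonad}, applied in $\calE/X$, $eY$ is a subobject of $Y$. It is enough to show that it surrounds every ${d : D \rightarrow Y}$ with $D$ locally finite constant in $\calE$. Consider
\begin{align*}
V &= \{ (i,y') \in D \times Y \mid f y' = f d i \Rightarrow y' = d i \}, \\
N &= \{ (i,x) \in D \times X \mid x \neq f d i \}
\end{align*}
as objects over ${D \times X}$, and hence over $X$. Since $f$ has transport, ${V + N \rightarrow D \times X}$ is epic. By Lemma~\ref{LemComonad}, so is ${eV + N \rightarrow D \times X}$. By naturality, the composite ${eV \rightarrow V \rightarrow Y}$ factors through $eY$. So the following holds internally: for all $i$ and $x$, either ${x \neq fdi}$ or some ${y' \in eY}$ is a transport of $di$ to $x$.

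Let ${i \in D}$ and ${y \in Y}$, and take ${x = fy}$. In the first case ${y \neq di}$. In the second, ${fy' = fy}$, so ${y' = y}$ or ${y' \neq y}$ by decidability. If ${y' = y}$ then ${y \in eY}$. If ${y' \neq y}$ then ${y \neq di}$, because ${y = di}$ would imply ${y' = di = y}$.
\end{proof}

\begin{corollary}\label{CorLeast}
Let $X$ be a separated object in a site of spaces, or a variety in the gros \'etale topos of a perfect field. Then the classical morphism from $\calE/X$ to the petit topos of $X$ is local, and it factors through every local morphism with domain $\calE/X$.
\end{corollary}
\begin{proof}
It is local by Lemma~\ref{LemLocal}, and its codomain is $\Pet(X)$ by Propositions~\ref{PropSpaces} and~\ref{PropEtale}. Now apply Lemma~\ref{LemJacobson} and Proposition~\ref{PropLeast}.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\begin{remark}\label{RemArithmetic}
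Every subobject of $1$ is intrinsically \'etale. So, in the gros \'etale topos of $\mathbb{Z}$, the topos $\Pet(1)$ contains the closed points and is larger than the petit \'etale topos. Definition~\ref{DefMain} is therefore not the right one over such a base. The universal property survives, as we show next.
\end{remark}

\begin{proposition}\label{PropArithmetic}
Let $X$ be a Noetherian Jacobson scheme, for instance one of finite type over $\mathbb{Z}$ or over any field. Let $\calF$ be the topos of \'etale sheaves on separated $X$-schemes of finite type. Then the local morphism ${\calF \rightarrow X_{\et}}$ factors through every local morphism with domain $\calF$.
\end{proposition}
\begin{proof}
Let $e$ be the comonad of a local morphism with domain $\calF$. The separated \'etale $X$-schemes $Y$ of finite type generate $X_{\et}$, so it is enough to prove that ${eY = Y}$ for these. They are decidable, so $eY$ is a subobject of $Y$ by Lemma~\ref{LemComonad}.

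Let $y$ be a closed point of $Y$. Its image $x$ is closed in $X$. Let $V$ be the open subscheme obtained by removing from $Y$ the other points over $x$. Then $V$ and ${X \setminus \{x\}}$ cover $X$. By Lemma~\ref{LemComonad}, so do $eV$ and ${X \setminus \{x\}}$. Hence there is an \'etale $X$-scheme $U$, with $x$ in its image, and a map ${U \rightarrow eV}$. The composite ${U \rightarrow V \rightarrow Y}$ is \'etale, has $y$ in its image, and factors through $eY$. As $y$ varies these maps cover $Y$.
\end{proof}

The results of \cite{Menni18} show that a topos of spaces can define its own topos of abstract sets, by means of decidability. The results above show that, with one more sentence, the standard toposes of spaces also define the variable sets over each of their basic spaces.

\begin{thebibliography}{99}

\bibitem{AdamekRosicky} J.~Ad\'amek and J.~Rosick\'y. {\em Locally presentable and accessible categories}. Cambridge University Press, 1994.

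\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier. {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas}. Lecture Notes in Math. 269, 270, 305. Springer, 1972--73.

\bibitem{Blechschmidt} I.~Blechschmidt. {\em Using the internal language of toposes in algebraic geometry}. PhD thesis, Augsburg, 2017. arXiv:2111.03685.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. {\em Real algebraic geometry}. Springer, 1998.

\bibitem{Bruno} O.~Bruno. Logical opens of exponential objects. {\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 26, 1985.

\bibitem{vdDries} L.~van den Dries. {\em Tame topology and o-minimal structures}. Cambridge University Press, 1998.

\bibitem{DubucPenon} E.~J.~Dubuc and J.~Penon. Objets compacts dans les topos. {\em J. Austral. Math. Soc. Ser. A} 40, 1986.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie. {\em Publ. Math. IH\'ES} 32, 1967.

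\bibitem{Johnstone83} P.~T.~Johnstone. Quotients of decidable objects in a topos. {\em Math. Proc. Cambridge Philos. Soc.} 93, 1983.

\bibitem{Johnstone12} P.~T.~Johnstone. Calibrated toposes. {\em Bull. Belg. Math. Soc. Simon Stevin} 19, 2012.

\bibitem{JoyalMoerdijk} A.~Joyal and I.~Moerdijk. A completeness theorem for open maps. {\em Ann. Pure Appl. Logic} 70, 1994.

\bibitem{KrieglMichor} A.~Kriegl and P.~W.~Michor. {\em The convenient setting of global analysis}. Amer. Math. Soc., 1997.

\bibitem{Lawvere86} F.~W.~Lawvere. Categories of spaces may not be generalized spaces as exemplified by directed graphs. {\em Rev. Colombiana Mat.} 20, 1986.

\bibitem{Lawvere89} F.~W.~Lawvere. Qualitative distinctions between some toposes of generalized graphs. {\em Contemp. Math.} 92, 1989.

\bibitem{Lawvere91} F.~W.~Lawvere. Some thoughts on the future of category theory. In Lecture Notes in Math. 1488. Springer, 1991.

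\bibitem{Lurie} J.~Lurie. {\em Spectral algebraic geometry}, Chapter 20. Preprint, 2018.

\bibitem{McLarty87} C.~McLarty. Elementary axioms for canonical points of toposes. {\em J. Symb. Log.} 52, 1987.

\bibitem{Menni18} M.~Menni. The Unity and Identity of decidable objects and double-negation sheaves. {\em J. Symb. Log.} 83, 2018. arXiv:1911.13139.

\bibitem{Menni22} M.~Menni. Maps with discrete fibers and the origin of basepoints. {\em Appl. Categ. Structures} 30, 2022.

\bibitem{Menni24} M.~Menni. Decidable objects and molecular toposes. {\em Rev. Un. Mat. Argentina} 67, 2024.

\bibitem{MenniEtendue} M.~Menni. The \'etendue of a combinatorial space and its dimension. arXiv:2411.19863.

\bibitem{Menni25} M.~Menni. Non-singular maps in toposes with a local state classifier. arXiv:2505.07131.

\bibitem{NeugebauerZhu} F.~Neugebauer and Q.~Zhu. Gros topoi as partially lax limits of petit topoi. arXiv:2609.35119.

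\bibitem{Penon} J.~Penon. De l'infinit\'esimal au local. {\em Diagrammes} S13, 1985.

\bibitem{Voevodsky} V.~Voevodsky. Homology of schemes. {\em Selecta Math. (N.S.)} 2, 1996.

\end{thebibliography}

\end{document}
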